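# The degree threshold for approximate counting in Boolean 2-spin systems on $k$-uniform hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galanis and Goldberg proved that, for every non-trivial symmetric Boolean function $f$ of arity $k$, the partition function of the associated hypergraph 2-spin model is NP-hard to approximate once the maximum degree is large enough. They gave no bound on the degree. We determine it for every $f$, up to a factor polynomial in $k$. If $p$ is the fraction of inputs that $f$ rejects, then approximation within an exponential factor is NP-hard at degree $O(\min\{k^4p^{-1/2},\,2^{k/2}\})$. The recent counting Lovász local lemma gives an FPTAS up to degree $p^{-1/2}/(4k)$, so it is nearly tight for each of these functions individually. The uniform bound $O(2^{k/2})$ is optimal up to a constant factor. We also prove hardness on $\Delta$-regular hypergraphs for all $\Delta\ge k^{O(k)}$, which answers a question of Galanis and Goldberg.

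## 1 Introduction

On bounded-degree graphs, the complexity of approximating the partition function of an antiferromagnetic 2-spin system is governed by the uniqueness phase transition on the regular tree [Wei, Sly, SS]. This correspondence fails for hypergraphs [BGGGS], and the degree at which approximation becomes hard has been located only for a few particular models. We locate it, up to polynomial factors in the arity, for all unweighted 2-spin models.

Let $f:\{0,1\}^k\to\{0,1\}$ be symmetric, and let $w_j$ be its value on inputs with $j$ ones. The weight $j$ is *allowed* if $w_j=1$ and *forbidden* otherwise. For a $k$-uniform hypergraph $H=(V,\mathcal F)$, the partition function is
$$Z_{f;H}=\sum_{\sigma:V\to\{0,1\}}\ \prod_{\{v_1,\dots,v_k\}\in\mathcal F}f(\sigma(v_1),\dots,\sigma(v_k)).$$
The following problem, from [GG], has fixed parameters $f$, $\Delta$ and $c>1$.

*Name.* $\#\mathsf{Hyper2Spin}(f,\Delta,c)$.
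*Instance.* A $k$-uniform hypergraph $H$ on $n$ vertices, each lying in at most $\Delta$ hyperedges.
*Output.* An estimate of $Z_{f;H}$ that is correct within a factor $c^n$.

We call $f$ *$\Delta$-hard* if this problem is NP-hard for some $c>1$. A $\Delta$-hard function is also $\Delta'$-hard for all $\Delta'\ge\Delta$.

**Definition 1.** $\mathsf{EASY}(k)$ consists of the functions whose set of allowed weights is one of the following: $\emptyset$, $\{0,\dots,k\}$, $\{0\}$, $\{k\}$, $\{0,k\}$, all even weights, all odd weights.

For these functions, $Z_{f;H}$ can be computed exactly in polynomial time. For the others, the following is known.

**Theorem 2** (Galanis and Goldberg [GG]). *For $k\ge2$, every symmetric Boolean function $f\notin\mathsf{EASY}(k)$ is $\Delta$-hard for some $\Delta$.*

Our main theorem says how large $\Delta$ has to be. The relevant parameter is the *violation probability*
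$$p(f)=2^{-k}\sum_{j:\,w_j=0}\binom kj .$$

**Theorem 3.** *There is an absolute constant $C$ such that the following holds. Let $k\ge2$ and let $f\notin\mathsf{EASY}(k)$ be a symmetric Boolean function of arity $k$. For every*
$$\Delta\ \ge\ C\cdot\min\Big\{\frac{k^4}{\sqrt{p(f)}},\ 2^{k/2}\Big\},$$
*there is $c>1$ such that $\#\mathsf{Hyper2Spin}(f,\Delta,c)$ is NP-hard.*

Liu, Wang, Yin, Zhang and Zhou [LWYZZ] recently proved a counting Lovász local lemma. It concerns constraint satisfaction problems in which each constraint is violated with probability at most $p$ and shares variables with at most $D$ others. For fixed arity, domain size and $D$, it gives an FPTAS whenever $4\mathrm e\,p(D+1)^2\le1$. In our setting $D+1\le k\Delta$, so we obtain the following.

**Corollary 4.** *For $f$ as in Theorem 3, there is an FPTAS for $Z_{f;H}$ when $\Delta\le 1/(4k\sqrt{p(f)})$, and approximation within an exponential factor is NP-hard when $\Delta\ge Ck^4/\sqrt{p(f)}$.*

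For example, fix $\beta\in(1/2,1)$ and let $f$ say that at most $\beta k$ inputs are one. Then the transition occurs at degree $2^{(1-H_2(\beta))k/2+O(\log k)}$, where $H_2$ is the binary entropy. Also, every non-trivial $f$ with $p(f)\ge k^{-O(1)}$ is hard at a degree polynomial in $k$.

Galanis and Goldberg asked whether Theorem 2 survives when the input must be $\Delta$-regular. It does.

**Theorem 5.** *There is an absolute constant $C$ such that, for $f$ as in Theorem 3 and every $\Delta\ge k^{Ck}$, there is $c>1$ for which $\#\mathsf{Hyper2Spin}(f,\Delta,c)$ is NP-hard on $\Delta$-regular hypergraphs.*

We do not compute the constants $C$. Corollary 4 leaves a gap of order $k^5$, and we do not claim that the degree in Theorem 5 is close to optimal.

### 1.1 Counting constraint satisfaction and related results

Our problem is the bounded-degree counting CSP for the language $\{f\}$, with no variable repeated in a constraint. Hence Theorem 3 applies to every constraint language that contains a non-trivial symmetric function. Dyer, Goldberg, Jalsenius and Richerby [DGJR] classified Boolean languages at degrees $\Delta\ge6$, assuming that both constants are available. Galanis, Goldberg and Yang [GGY] removed that assumption and so extended Theorem 2 to all Boolean languages. Their degree bound is again unspecified.

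Sharp bounds were known for weak independent sets, where only the weight $k$ is forbidden. Bezáková, Galanis, Goldberg, Guo and Štefankovič [BGGGS] proved hardness for $\Delta\ge5\cdot2^{k/2}$, for hyperedges of size at least $k$. Hermon, Sly and Zhang [HSZ] gave an FPRAS for $\Delta\le c\,2^{k/2}$. Thus, unless $\mathsf{NP}=\mathsf{RP}$, the bound $2^{k/2}$ in Theorem 3 is optimal, and no non-trivial symmetric function needs a degree of larger order than this one.

Galanis, Guo and Wang [GGW] proved hardness of counting hypergraph $q$-colourings for $\Delta\ge5q^{k/2}$, when $q,k\ge4$ are both even. For $q=2$ their bound has order $k2^k$, and it holds even on linear hypergraphs. On general hypergraphs, Theorem 3 gives $O(2^{k/2})$ for 2-colourings, for all $k\ge3$.

The tightness of the counting local lemma in [LWYZZ] rests on these particular examples. Corollary 4 shows that the exponent in its condition cannot be improved for any non-trivial symmetric Boolean constraint, apart from polynomial factors in $k$.

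### 1.2 Proof techniques

The proof of Theorem 3 depends on how close the forbidden weights come to $k/2$.

Suppose first that they are all far from $k/2$. Then $p$ can be exponentially small, and at degree about $p^{-1/2}$ no single vertex can be pinned. As in [BGGGS, GGW], we form hyperedges from two blocks of about $k/2$ vertices. The weight of a block is then a spin with many values, and its interactions depend on $f$ in an uncontrolled way. The new step is to join two clouds of blocks whose sizes are slightly different. We pair each rare block weight with a more likely weight that conflicts with it. The pairing shows that all but at most two weights contribute an amount that is essentially independent of the input graph. The remaining weights behave like occupied sites of a hard-core model. Replacing vertices by clouds, so that a count is dominated by an optimum, is a classical device; see for instance [LV].

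Suppose next that some forbidden weight is near $k/2$. Here we use the pinning and equality framework of [GG], and its gadget with two hyperedges. We show that this gadget yields pinning or equality, with exponentially small error, at polynomial degree. Short formulas then give a hard function of constant arity, with one exception. In the exceptional case, we use pinning to reduce the arity until the first argument applies.

Theorem 5 uses a separate reduction, in which extra hyperedges can be added without destroying the assignments that dominate the count.

### 1.3 Notation

All constants hidden by $O$, $\Omega$ and $\Theta$ are absolute, unless a subscript says otherwise. For a symmetric function $g$ of arity $k'$ that has a forbidden weight, let
$$\operatorname{gap}(g)=\min\{|2j-k'| : j\text{ is forbidden by }g\}.$$
A function $f$ is *self-dual* if $w_j=w_{k-j}$ for all $j$. Exchanging the two spins preserves $\mathsf{EASY}(k)$, $p$, the gap and hardness. If a construction produces a hyperedge twice, we keep one copy, which does not change the partition function.

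We write $\delta_b$ for the unary indicator of the spin $b$, $\mathsf{EQ}$ for binary equality, and $\mathsf{Imp}(x,y)$ for $x\Rightarrow y$. The function $\mathsf{NAND}_t$ has arity $t$ and forbids only the weight $t$; we put $\mathsf{NAND}=\mathsf{NAND}_2$. The function $\mathsf{Ising}(x,y)$ equals $1$ if $x=y$ and $2$ otherwise.

By Stirling's formula, for $y=O(\sqrt{n\ln n})$ with $n/2-y$ an integer in $[0,n]$,
$$2^{-n}\binom n{n/2-y}=\Theta\big(n^{-1/2}\mathrm e^{-2y^2/n}\big).\tag{1}$$

## 2 Pinning and equality at small degree

Throughout this section, $f$ is a fixed symmetric Boolean function of arity $k$.

### 2.1 Realising functions

**Definition 6.** A *gadget* is a $k$-uniform hypergraph with a list of distinct *terminal* vertices. Its *table* gives, for each assignment to the terminals, the number of satisfying extensions. The gadget *$\varepsilon$-realises* a function $g$ if some positive multiple of its table is within $\varepsilon$ of $g$ in every entry. We say that $g$ *has cost* $D\ge1$ if, for every integer $u\ge k$, some gadget of maximum degree at most $Du$ $2^{-u}$-realises $g$.

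A *short formula* is a product of $O(k)$ constraints on $O(k)$ variables, summed over some of the variables. Each constraint must act on distinct variables, and each variable must occur $O(1)$ times.

**Lemma 7.** *Suppose that each constraint of a short formula is either $f$ or a function of cost $D$ with values in $[0,2]$. Then the function defined by the formula has cost $O(D)$.*

*Proof.* Replace each $f$-constraint by a hyperedge. Replace each other constraint by a fresh gadget that $2^{-Ku}$-realises it. The maximum degree is $O(KDu)$. After scaling, each entry of the table is a sum of $2^{O(k)}$ products of $O(k)$ bounded factors, and each factor has error at most $2^{-Ku}$. The total error is $2^{O(k)-Ku}$, which is at most $2^{-u}$ for a large enough constant $K$. ∎

We use expressions such as $f(x^a,y^b,0^c,1^d)$, where the exponents count repetitions. Each constant stands for a fresh variable constrained by $\delta_0$ or $\delta_1$. A repeated variable stands for a path of distinct variables joined by $\mathsf{EQ}$. A product of $O(1)$ such expressions is therefore a short formula.

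**Lemma 8.**

1. *Let $\beta>0$ and $0<\eta\le1$. Suppose that a gadget of maximum degree $D'$ has a table proportional to $g$, where $g(0,0)=1$, $g(1,1)\le1-\eta$ and $g(0,1),g(1,0)\le\beta$. Then some gadget of maximum degree at most $2D'$ $(2\beta/\eta)$-realises $\delta_0$.*
2. *Suppose that $\mathsf{EQ}$ has cost $D$, and so does the unary function with value $2$ at the spin $b$ and value $1$ at the other spin. Then $\delta_b$ has cost $O(D)$.*

*Proof.* For Item 1, place $n$ copies of the gadget in series. Let $R_n$ be the ratio of the counts for spin $1$ and spin $0$ at the last terminal. Then $R_0=1$ and
$$R_{n+1}=\frac{g(0,1)+g(1,1)R_n}{1+g(1,0)R_n}\le\beta+(1-\eta)R_n.$$
So $R_n\le\beta/\eta+(1-\eta)^n$, and it suffices to take $n$ large.

For Item 2, assume $b=0$. By Lemma 7, the diagonal table with entries $2,1$ has cost $O(D)$. A gadget that $\varepsilon$-realises it, with $\varepsilon\le1/4$, satisfies Item 1 with $\beta=\varepsilon$ and $\eta=1/4$. Take $\varepsilon=2^{-u-3}$. ∎

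### 2.2 Obtaining pinning or equality

**Lemma 9.** *If $f$ is not constant and $\operatorname{gap}(f)<\sqrt{5k\ln k}$, then one of $\mathsf{EQ}$, $\delta_0$, $\delta_1$ has cost $O(k^3)$.*

*Proof.* As in [GG], take two hyperedges that share $k-1$ vertices, and let the other two vertices be the terminals. The table is $Z_{ab}=\sum_\ell\binom{k-1}{\ell}w_{\ell+a}w_{\ell+b}$. Put
$$\xi=\frac{Z_{00}+Z_{11}-2Z_{01}}{Z_{00}+Z_{11}}=\frac{\sum_\ell\binom{k-1}\ell(w_\ell-w_{\ell+1})^2}{\sum_j\binom kjw_j}.$$
We claim that $\xi=\Omega(k^{-3})$. Among the weights $j$ with $w_j\ne w_{\lfloor k/2\rfloor}$, choose one that maximises $\binom kj$. Between $j$ and $\lfloor k/2\rfloor$ there are consecutive weights $\ell,\ell+1$ with $w_\ell\ne w_{\ell+1}$. Both $\binom k\ell$ and $\binom k{\ell+1}$ are at least $\binom kj$. Since
$$\binom{k-1}\ell=\frac{k-\ell}k\binom k\ell=\frac{\ell+1}k\binom k{\ell+1},$$
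the numerator of $\xi$ is at least $\frac12\binom kj$. If $j$ is allowed, then the denominator is at most $(k+1)\binom kj$. If $j$ is forbidden, then $\binom kj=\Omega(2^kk^{-3})$ by (1), and the denominator is at most $2^k$. The claim follows in both cases.

By symmetry, assume $Z_{00}\ge Z_{11}$, so that $Z_{01}=Z_{10}\le(1-\xi)Z_{00}$. Place $L=\lceil(u+k+1)/\xi\rceil=O(k^3u)$ copies of the gadget in parallel, and divide the table by $Z_{00}^L$. The off-diagonal entries are then at most $\beta=2^{-u-k-1}$.

If $Z_{00}=Z_{11}$, this gadget $2^{-u}$-realises $\mathsf{EQ}$. Otherwise $Z_{11}/Z_{00}\le1-2^{-k}$, because both numbers are integers of size at most $2^k$. Lemma 8 with $\eta=2^{-k}$ then gives a gadget that $2^{-u}$-realises $\delta_0$. ∎

### 2.3 Formulas for binary functions

The next two lemmas streamline case analyses of the kind found in [DGJR, GG].

**Lemma 10.** *If $f\notin\mathsf{EASY}(k)$, then $\mathsf{NAND}$ or $\mathsf{OR}$ is obtained from one $f$-constraint by using the constants $0,1$ and summing over at most one variable. No variable is repeated.*

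*Proof.* Using the constants, we can restrict $f$ to any window of consecutive weights. The windows $110$ and $011$ of $w_0w_1\cdots w_k$ give $\mathsf{NAND}$ and $\mathsf{OR}$. So do the windows $0100$ and $0010$, after summing over one variable.

Suppose that none of these four windows occurs. Since $f$ is not constant, no two consecutive weights are allowed. Since $f\notin\mathsf{EASY}(k)$, some weight $j$ with $0<j<k$ is allowed. For any such $j$, each of $j\pm2$ that lies in $[0,k]$ is also allowed, since $0100$ and $0010$ do not occur. Hence the allowed weights form a parity class, a contradiction. ∎

**Lemma 11.** *If $f\notin\mathsf{EASY}(k)$ and $w_0=1$, then $\mathsf{NAND}$ or $\mathsf{Imp}$ is obtained from one $f$-constraint by repeating variables, using the constant $0$ and summing over at most one variable.*

*Proof.* If $a<b$ are allowed and $b-a$ is forbidden, then $f(x^{b-a},y^a,0^{k-b})=\mathsf{Imp}(x,y)$.

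Otherwise the allowed weights are closed under positive differences. They therefore form a set $\{0,i,2i,\dots,ri\}$ with $i,r\ge1$. If $(r+1)i\le k$, then $f(x^i,y^{ri},0^{k-(r+1)i})=\mathsf{NAND}(x,y)$.

In the remaining case, the allowed weights are all the multiples of $i$ in $[0,k]$. Since $f\notin\mathsf{EASY}(k)$, we have $3\le i<k$. Then $\sum_zf(x,y,z^{i-1},0^{k-i-1})=\mathsf{NAND}(x,y)$. ∎

## 3 Two inapproximability lemmas

Besides Theorem 2, which we use only for functions of bounded arity, we need two known results. Let $\alpha(G)$ denote the independence number of a graph $G$.

**Theorem 12.**

1. (Sly and Sun [SS].) *There is $c>1$ such that it is NP-hard to approximate $\sum_\sigma\prod_{uv\in E(G)}\mathsf{Ising}(\sigma(u),\sigma(v))$ within a factor $c^n$ on $6$-regular graphs $G$ with $n$ vertices.*
2. ([AK, CC].) *There is $\delta\in(0,1)$ such that it is NP-hard to estimate $\alpha(G)$ within an additive error $\delta n$ on cubic graphs $G$ with $n$ vertices.*

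Item 1 is the antiferromagnetic Ising model with edge parameter $1/2$. It lies in the non-uniqueness region because $1/2<(6-2)/6$.

### 3.1 Hardness from a fixed function

**Lemma 13.** *Let $g$ be $\mathsf{OR}$, $\mathsf{Ising}$, or $\mathsf{NAND}_t$ for some $t\ge2$. If $g$ has cost $D$, then $f$ is $O_g(Dk)$-hard.*

*Proof.* By Theorems 2 and 12, there are $\Delta_g$ and $c_g>1$ such that approximating $Z_{g;H}$ within $c_g^n$ is NP-hard at maximum degree $\Delta_g$.

Deleting one hyperedge of $H$ at most doubles $Z_{g;H}$. For $\mathsf{Ising}$, this holds because all values are at least $1$. For $\mathsf{NAND}_t$, setting a fixed vertex of the hyperedge to $0$ maps the newly admitted assignments injectively to satisfying ones. The case of $\mathsf{OR}$ is symmetric.

Replace each hyperedge of $H=(V,\mathcal F)$ by a gadget that $\varepsilon$-realises $g$. After scaling, each entry of its table lies between $(1-\varepsilon)g$ and $g+\varepsilon$. So the scaled partition function $\widetilde Z$ satisfies
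$$(1-\varepsilon)^{|\mathcal F|}Z_{g;H}\le\widetilde Z\le\sum_{\mathcal F'\subseteq\mathcal F}\varepsilon^{|\mathcal F'|}Z_{g;H\setminus\mathcal F'}\le(1+2\varepsilon)^{|\mathcal F|}Z_{g;H}.$$
Since $|\mathcal F|\le\Delta_gn$, the error is at most $c_g^{n/2}$ once $\varepsilon$ is below a constant that depends only on $g$. So we may take $u=O_g(k)$ in Definition 6. The new hypergraph has maximum degree $O_g(Dk)$ and size linear in $n$. ∎

### 3.2 Hardness when the forbidden weights avoid the middle

The following lemma is the main step of the proof. It allows some arguments of $f$ to be pinned, which is needed in Section 4.3.

**Lemma 14.** *There is an absolute constant $k_0$ such that the following holds. Let $k_0\le k'\le k$, and let $g$ be obtained from $f$ by fixing $k-k'$ arguments to a spin $b$. Assume that $\delta_b$ has cost $D$, or that $k'=k$ and $D=0$. Assume also that $g$ has a forbidden weight and that $\operatorname{gap}(g)\ge\sqrt{5k'\ln k'}$.*

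*Write $\operatorname{gap}(g)=k'-2s$. Choose $r,q\in\{0,1\}$ with $r\equiv s$ and $q\equiv k'-s\pmod2$, and put*
$$h=\frac{k'+r-q}2,\qquad m=\frac{s+r}2,\qquad\theta=1-\frac{2m}h,\qquad\lambda=2^{-h}\binom hm.$$
*Then $f$ is $\Delta$-hard for some*
$$\Delta=O\Big(Dk+\frac{h^r(m+1)\log(2/\theta)}\lambda\Big).$$

*Proof.* Exchanging the spins if necessary, assume that $g$ forbids $s$. It allows all weights strictly between $s$ and $k'-s$. Note that $h$ and $m$ are integers. Let $K=100/\delta$, with $\delta$ from Theorem 12. Below, $o(\cdot)$ refers to $k'\to\infty$, uniformly in all other data.

Since $\theta h=h-2m\ge\operatorname{gap}(g)/2-1$, we have $\theta^2h\ge2\ln h$ when $k_0$ is large. By (1) and the unimodality of the binomial coefficients, $\lambda=O(h^{-3/2})$. Thus
$$\theta^2h\ge2\ln h,\qquad\lambda=o(\theta^3).\tag{2}$$

**Units and links.** A *unit* $U$ consists of the following:

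- $h$ *core* vertices;
- $\ell=\lceil\log_2(2K/\theta^2)\rceil$ *spare* vertices if $q=1$, and none if $q=0$;
- $k-k'$ *pinned* vertices, each being the terminal of its own gadget of maximum degree at most $3kD$ that $2^{-3k}$-realises $\delta_b$.

Give $U$ a uniformly random assignment that satisfies its pinning gadgets. Its *weight* $|U|$ is the number of core vertices with spin $1$. The weight has distribution $\pi(a)=2^{-h}\binom ha$.

Call $U$ *sound* if all its pinned vertices have spin $b$. Call it *active* if it is sound and, in the case $q=1$, both spins occur among its spare vertices. These events are independent of $|U|$. A unit is unsound with probability at most $2k\,2^{-3k}\le4^{-h}$. It is inactive with probability at most $4^{-h}+2^{1-\ell}\le\eta$, where $\eta=2\theta^2/K$.

To *link* two units $U$ and $U'$, taken in either order, add every hyperedge that consists of

- all but $r$ of the $2h$ core vertices of $U$ and $U'$,
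- $q$ spare vertices of $U$, and
- all pinned vertices of $U$.

These hyperedges have size $k$, and there are $(2h)^r\ell^q$ of them. Let
$$B=\{j\in\{0,\dots,2h\}: g\text{ forbids some weight in }[j-r,\,j+q]\}.$$
Put $j=|U|+|U'|$. On each hyperedge of the link, the unpinned vertices have total weight in $[j-r,j+q]\cap[0,k']$. If $U$ is active, every integer in this range occurs. Hence:

- **(L1)** If both units are sound and $|U|+|U'|\notin B$, then the link is satisfied.
- **(L2)** If both units are active and the link is satisfied, then $|U|+|U'|\notin B$.

By the choice of $h$ and $m$, the set $B$ contains $2m$ and has no element strictly between $2m$ and $2h-2m$. Let $t\ge2h-2m$ be the least element of $B$ above $2m$, with $t=\infty$ if there is none.

**Classifying the weights.** Let $d=h/2-m=\theta h/2$. Partition $\{0,\dots,h\}$ into the sets
$$I=\{a:2m<2a<t\},\qquad E=\{a:2a\in\{2m,t\}\},$$
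$$T=\{a:m-d<a<m\ \text{ or }\ t/2<a<h-m+d\},$$
and the set $Y$ of all remaining weights. Then $|E|\le2$, $\pi(E)\ge\lambda$ and $|T|\le2\min\{m,d\}$. Every $a\in Y$ satisfies $a\le m-d$ or $a\ge h-m+d$.

For $1\le a\le m$,
$$\frac{\pi(a-1)}{\pi(a)}\le\frac m{h-m}=\frac{1-\theta}{1+\theta}\le\min\{1-\theta,\ \mathrm e^{-2\theta}\}.\tag{3}$$
The mirror-image bound holds in the upper tail. Summing geometric series and using (2), we get
$$\tau:=1-\pi(I)\le\frac{2\lambda}\theta,\qquad\tau^2=o(\theta\lambda),\qquad\pi(Y)\le\frac{2\lambda\,\mathrm e^{-\theta^2h}}\theta=o(\theta\lambda).\tag{4}$$

Give each $a\in T$ a *partner* $\bar a$. If $a<m$, let $\bar a=2m-a$, which lies in $(m,h/2)$. Otherwise let $\bar a=t-a$, which lies in $(h/2,t/2)$. The partners are distinct elements of $I$. By (3) and unimodality,
$$a+\bar a\in B,\qquad\pi(a)\le(1-\theta)\,\pi(\bar a).\tag{5}$$

**The reduction.** Set
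$$M=\Big\lceil\frac{K(\min\{m,d\}+1)}\lambda\Big\rceil,\qquad N=\lceil M/\theta\rceil,\qquad N'=N+M.$$
Then $(1-\theta)N'\le N$, $N'\le2N$ and $N+N'\le6M/\theta$.

Let $G$ be a cubic graph with $n$ vertices. For each vertex $v$, take a *small cloud* of $N$ units and a *large cloud* of $N'$ units. Link each unit of the small cloud of $v$ to each unit of the large cloud of $v$. For each edge $uv$, link each unit of the large cloud of $u$ to each unit of the large cloud of $v$. Call the resulting hypergraph $H$.

Each unit is in at most $7N$ links. Moreover $(\min\{m,d\}+1)/\theta=O(m+1)$: if $m\le h/4$ then $\theta\ge1/2$, and otherwise $(d+1)/\theta\le h<4m$. So $N=O((m+1)/\lambda)$, and $H$ satisfies the degree bound in the lemma.

Assign the units independently, and let $P$ be the probability that all links are satisfied. Then $Z_{f;H}$ equals $P$ times a known factor. Define
$$\Phi=n\big((N+N')\pi(T)+N'\pi(E)\big)-M\pi(E)\,\alpha(G).$$
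We will prove that
$$|\ln P+\Phi|\le\tfrac12\delta nM\lambda.\tag{6}$$

**Lower bound on $P$.** Let $J$ be a maximum independent set of $G$. Permit weights in $I\cup E$ in the large clouds of vertices in $J$ and in the small clouds of vertices outside $J$. Permit only weights in $I$ in all other clouds.

Suppose that all units are sound and have permitted weights. Every link then joins a weight in $I$ to a weight in $I\cup E$. Their sum lies strictly between $2m$ and $t$, so the link is satisfied by (L1).

Summed over all units, the $\pi$-mass of the weights that are not permitted is exactly $\Phi+n(N+N')\pi(Y)$. Using (4), the bound $\lambda\ge2^{-h}$, and $\ln(1-y)\ge-y-y^2$ for $0\le y\le1/2$, we obtain
$$\ln P\ge-\Phi-n(N+N')\big(\pi(Y)+\tau^2+2\cdot4^{-h}\big)=-\Phi-o(nM\lambda).$$

**Upper bound on $P$.** Say that a weight is *absent* from a cloud if no active unit of the cloud has that weight. At each vertex $v$, consider the ordered pairs $(a,\bar a)$ and $(\bar a,a)$ for $a\in T$, and $(e,e)$ for $e\in E$.

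Suppose that all links are satisfied. By (L2), for each of these pairs, the first entry is absent from the small cloud of $v$ or the second entry is absent from the large cloud of $v$. Record one such absence for each pair. For $(e,e)$, choose the large cloud whenever possible. For each $e\in E$, the vertices at which the small cloud is chosen then form an independent set, again by (L2). There are at most $2^{(2|T|+2)n}$ records with this property.

Fix one such record. Charge each recorded absence the size of the cloud times the $\pi$-mass of the weight. By (5), $N\pi(\bar a)\ge N'\pi(a)$. So the pair $(a,\bar a)$ is charged at least $N\pi(a)$, and the pair $(\bar a,a)$ is charged at least $N'\pi(a)$. For $e\in E$, the pairs $(e,e)$ at all vertices are charged at least $(nN'-M\alpha(G))\pi(e)$ in total. The total charge is therefore at least $\Phi$.

No weight is recorded twice for the same cloud. A set $W$ of weights is absent from a cloud of size $S$ with probability at most $\exp(-(1-\eta)S\pi(W))$, and the clouds are independent. A union bound over the records gives
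$$\ln P\le(2|T|+2)n\ln2-(1-\eta)\Phi.$$
The first term is at most $4nM\lambda/K$. Also $\eta\Phi\le\eta\,n(N+N')\tau\le24nM\lambda/K$. Hence $\ln P\le-\Phi+28nM\lambda/K$, and (6) follows when $k_0$ is large.

**Conclusion.** By (6), an estimate of $Z_{f;H}$ within a factor $\exp(\delta nM\lambda/2)$ determines $\Phi$ within $\delta nM\lambda$. Since $\pi(E)\ge\lambda$, it determines $\alpha(G)$ within $\delta n$. For fixed $f$, the number of vertices of $H$ is a constant multiple of $n$. The lemma follows from Theorem 12. ∎

## 4 Proof of Theorem 3

There are finitely many functions of bounded arity. By Theorem 2, we may therefore assume that $k$ exceeds any given absolute constant. Write $p=p(f)$.

Case I below treats $\operatorname{gap}(f)\ge\sqrt{5k\ln k}$. When the gap is smaller, we show that $f$ is $O(k^4)$-hard. This suffices, because $p\le1$ and $k^4=O(2^{k/2})$.

Suppose then that the gap is smaller, and call a function *available* if it has cost $O(k^3)$. We will apply Lemmas 7 and 8 only a bounded number of times, so they preserve availability. By Lemma 9, one of $\mathsf{EQ},\delta_0,\delta_1$ is available.

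If $\mathsf{EQ}$ is available and $f$ is not self-dual, then $\delta_0$ or $\delta_1$ is available as well. Indeed, if $w_0\ne w_k$, then $f(x^k)$ is one of them. If $w_0=w_k$, choose $j$ with $w_j\ne w_{k-j}$. The two values of the unary function $\sum_yf(x^j,y^{k-j})$ are then $\{0,1\}$ or $\{1,2\}$. The former gives a pinning function directly, and the latter gives one by Lemma 8.

So there are three cases:

- **Case I.** $\operatorname{gap}(f)\ge\sqrt{5k\ln k}$.
- **Case II.** The gap is smaller, $f$ is self-dual, and $\mathsf{EQ}$ is available.
- **Case III.** The gap is smaller, and $\delta_0$ or $\delta_1$ is available.

### 4.1 Case I

Apply Lemma 14 with $k'=k$. It shows that $f$ is $O(A/\lambda)$-hard, where $A=h^r(m+1)\log(2/\theta)$. By (2), $A=O(k^2\log k)$.

Vandermonde's identity and the log-concavity of the binomial coefficients give
$$(2m+1)\binom hm^2\ge\binom{2h}{2m}\ge\binom{k-q}s\ge\frac12\binom ks.$$
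Every forbidden weight is at most $s$ or at least $k-s$, so $p\le2(s+1)2^{-k}\binom ks$. Since $2h\le k+1$, it follows that $1/\lambda=O(k/\sqrt p)$. Thus $A/\lambda=O(k^4/\sqrt p)$.

For the other bound, we check that $A=O\big(\binom hm\big)$.

- If $m=0$, then $r=0$ and $\theta=1$, so $A=O(1)$.
- If $m\in\{1,2\}$, then $\theta\ge1/2$, so $A=O(h)$.
- If $m\ge3$, then $A=O(h^2\log h)$, while $\binom hm\ge\binom h3$.

Hence $A/\lambda=O(2^h)=O(2^{k/2})$.

### 4.2 Case II

We first find a short formula for some $g\in\{\mathsf{NAND},\mathsf{OR},\mathsf{Imp}\}$ that uses only $f$, repeated variables and the constant $0$. If $w_0=1$, Lemma 11 provides one. If $w_0=0$, let $i$ be the least allowed weight. Then $f(x^i,0^{k-i})=\delta_1(x)$, so we can express the constant $1$ and use Lemma 10.

We now use a standard device for self-dual constraints. Replace every constant $0$ by one new variable $z$. Complementing all variables preserves $f$ and $\mathsf{EQ}$, so the new formula defines $g(x\oplus z,y\oplus z)$. This function is available, since the formula uses only $f$ and $\mathsf{EQ}$.

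If $g$ is $\mathsf{NAND}$ or $\mathsf{OR}$, summing over $z$ gives $\mathsf{Ising}(x,y)$. If $g=\mathsf{Imp}$, summing over $x$ gives $\mathsf{Ising}(z,y)$. By Lemma 13, $f$ is $O(k^4)$-hard.

### 4.3 Case III

By symmetry, assume that $\delta_0$ is available. Whenever $\delta_1$ is also available, Lemmas 10 and 13 show that $f$ is $O(k^4)$-hard.

**Case IIIa: $w_0=0$.** Let $i$ be the least allowed weight. Summing $f(x_1,\dots,x_i,0^{k-i})$ over $x_2,\dots,x_i$ gives $\delta_1(x_1)$, and we are done.

**Case IIIb: $w_0=1$ and $w_1=0$.** Let $i\ge2$ be the least positive allowed weight. It exists because $f\notin\mathsf{EASY}(k)$. Summing $f(x_1,\dots,x_i,0^{k-i})$ over $x_3,\dots,x_i$ gives $\mathsf{EQ}(x_1,x_2)$. So, by Lemma 11, $\mathsf{NAND}$ or $\mathsf{Imp}$ is available.

For $\mathsf{NAND}$, apply Lemma 13. For $\mathsf{Imp}$, the function $\sum_x\mathsf{Imp}(x,y)$ has value $1$ at $y=0$ and value $2$ at $y=1$. So $\delta_1$ is available by Lemma 8.

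**Case IIIc: $w_0=w_1=1$.** Let $t\ge2$ be the least forbidden weight. Fix an absolute constant $t_0\ge k_0$ such that $x\ge\sqrt{5x\ln x}$ for all $x\ge t_0$. If $t<t_0$, then $f(x_1,\dots,x_t,0^{k-t})=\mathsf{NAND}_t$, and Lemma 13 applies.

Suppose that $t\ge t_0$. Let $k'$ be the largest integer in $[t,k]$ with $2t-k'\ge\sqrt{5k'\ln k'}$. This inequality holds at $k'=t$. It fails at $k'=k$, because $t$ is the least forbidden weight and $\operatorname{gap}(f)<\sqrt{5k\ln k}$. By maximality,
$$2t-k'=\sqrt{5k'\ln k'}+O(1).$$
Let $g$ be obtained from $f$ by fixing $k-k'$ arguments to $0$. Its least forbidden weight is $t>k'/2$, so $\operatorname{gap}(g)=2t-k'$. Thus Lemma 14 applies with $D=O(k^3)$.

Here $h/2-m=\frac14\sqrt{5k'\ln k'}+O(1)$, so (1) gives $\lambda=\Theta(k'^{\,-7/4})$. The degree in Lemma 14 is therefore $O(k^4+k^{15/4}\log k)=O(k^4)$. This completes the proof of Theorem 3. ∎

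## 5 Proof of Theorem 5

### 5.1 Making a hypergraph regular

A *template* is a finite set of *classes*, together with a list of *constraints*. Each constraint is a $k$-tuple of classes, with repetition allowed. Let $d_u\ge1$ be the total number of occurrences of the class $u$.

Given an integer $b\ge1$, create $bd_u$ vertices of class $u$, and let $V$ be the set of all these vertices. A tuple of vertices has *type* $\Gamma$ if its classes form the constraint $\Gamma$. A $k$-set has type $\Gamma$ if some ordering of it does. Let $H_1$ be the hypergraph on $V$ whose hyperedges are all $k$-sets that have the type of some constraint.

**Lemma 15.** *Suppose that $d_u\le D$ for all $u$. Let $\Delta\ge D(bD)^k+k$ and $L=2k^2\Delta$. For fixed $k,b,D,\Delta$, one can construct in polynomial time a $\Delta$-regular $k$-uniform hypergraph $H^*$ on $V\times\mathbb Z_L$ with the following properties, where $(v,x)$ has the class of $v$.*

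1. *Each layer $V\times\{x\}$ carries a copy of $H_1$.*
2. *Every hyperedge has the type of some constraint.*
3. *Suppose that $k\ge3$ and no constraint repeats a class. Then, for every class $u$ and every $x$, some hyperedge has one vertex of class $u$ in layer $x+1$ and its other vertices in layer $x$.*

*Proof.* Assign each hyperedge of $H_1$ to one constraint of its type. The constraint $\Gamma$ receives $e_\Gamma\le(bD)^k$ hyperedges, and all degrees in $H_1$ are at most $D(bD)^k$.

Let $a_{\Gamma,u}$ be the multiplicity of $u$ in $\Gamma$. To reach degree $\Delta$, the vertices of class $u$ need
$$\Delta bd_u-\sum_\Gamma a_{\Gamma,u}e_\Gamma=\sum_\Gamma a_{\Gamma,u}(\Delta b-e_\Gamma)$$
further occurrences in total. So we can form $\Delta b-e_\Gamma\ge k$ *padding tuples* of type $\Gamma$, for each $\Gamma$, that supply every vertex with exactly its missing occurrences. These tuples may coincide and may repeat vertices.

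Greedily colour the padding tuples with $1,\dots,k\Delta$, so that tuples sharing a vertex get different colours. Put a copy of $H_1$ on each layer. For each padding tuple $(v_0,\dots,v_{k-1})$ of colour $j$ and each $x\in\mathbb Z_L$, add the hyperedge
$$\{(v_i,\ x+ij):0\le i<k\}.$$
Since $(k-1)j<L/2$, this hyperedge meets $k$ different layers, and its set of layers determines $x$ and $j$. Hence all the hyperedges are distinct, and every degree is $\Delta$.

Under the hypothesis of Item 3, modify the construction as follows. For each class $u$, reserve a different padding tuple that contains a vertex of class $u$. This is possible because each constraint has at least $k$ padding tuples. For a reserved tuple, use layer $x+1$ for the vertex of class $u$ and layer $x$ for the others. These hyperedges meet exactly two layers, and each determines $u$ and $x$. So the hyperedges remain distinct and the degrees are unchanged. ∎

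Let $R$ be the largest integer such that some $R+1$ consecutive weights are all allowed. Since $f$ is not constant, $0\le R<k$.

### 5.2 The case $R=0$

No two satisfying inputs of $f$ are adjacent in the hypercube, so $p(f)\ge1/2$. Also $k\ge3$, since for $k=2$ all such functions are in $\mathsf{EASY}(2)$. By Theorem 3, $f$ is $D$-hard for some $D=O(k^4)$.

Take an instance $H$ of maximum degree at most $D$ and remove its isolated vertices, each of which contributes a factor $2$. Use the vertices of $H$ as classes and its hyperedges as constraints. Apply Lemma 15 with $b=1$, which is possible for every $\Delta\ge D^{k+1}+k=k^{O(k)}$.

If two satisfied hyperedges share $k-1$ vertices, then their remaining vertices have equal spins, because $R=0$. So, in a satisfying assignment of $H^*$, each class is constant within each layer. By Item 3 of Lemma 15, it is then constant across layers. Conversely, by Item 2, each satisfying assignment of $H$ lifts to a satisfying assignment of $H^*$. Thus $Z_{f;H^*}=Z_{f;H}$. The number of vertices grows by a factor of at most $LD$, so hardness transfers.

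### 5.3 The case $R\ge1$

Call $a$ a *start* if $a,\dots,a+R$ are all allowed. No two starts are consecutive, by the maximality of $R$. Exchanging the spins if necessary, assume that $0$ is a start whenever $k-R$ is. Let $i$ be the least start and put $j=k-R-i$. Then $j\ge1$.

Let $G$ be a cubic graph with $n$ vertices. Our template has a class for each vertex of $G$. For each edge $uv$, it also has private classes $x,y,z$, with $y$ omitted if $i=0$, and seven constraints:
$$\text{five copies of }\ \Gamma_1=(x^R,y^i,z^j),\qquad\Gamma_2=(x^{R-1},y^i,z^{j+1}),\qquad\Gamma_3=(x^{R-1},y^i,z^{j-1},u,v).$$

Consider labellings of the classes by $0$, $1$ and $*$. A labelling is *feasible* if, whenever a constraint has $a$ ones and $a'$ stars (counted with multiplicity), all of the weights $a,\dots,a+a'$ are allowed. In particular, each constraint then has at most $R$ stars. The *score* of a labelling is the total number of stars in all constraints. It equals the sum of $d_u$ over the starred classes.

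**Lemma 16.** *The maximum score of a feasible labelling is $\mathrm{OPT}=(7R-2)|E(G)|+3\alpha(G)$.*

*Proof.* Label every $x$ by $*$, every $y$ by $1$ and every $z$ by $0$. Label a maximum independent set by $*$ and the other vertices of $G$ by $0$. This labelling is feasible and has score $\mathrm{OPT}$.

Conversely, take any feasible labelling. Call an edge *proper* if its constraint $\Gamma_1$ has $R$ stars. We claim that, on a proper edge, $x$ is the only starred private class.

If $z$ were starred, then $x$ could not be, and $\Gamma_2$ would have $R+1$ stars. So $z$ is not starred. Suppose that $x$ is not starred either. Then $y$ is starred and $i=R$. Both $\Gamma_1$ and $\Gamma_2$ have $R$ stars, so their numbers of ones are starts. These numbers differ by at most one, so they are equal, and $x$ and $z$ have the same label. The common start is therefore $0$ or $k-R$. In either case $0$ is a start, which contradicts $i=R\ge1$. This proves the claim.

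It follows that a proper edge has at most one starred endpoint. Its constraints contribute $7R-2$ to the score, plus its number of starred endpoints. An improper edge contributes at most $5(R-1)+2R=7R-5$.

Let $J$ be the set of starred vertices of $G$, and let $F$ be the set of improper edges. The score is at most $(7R-2)|E(G)|+3|J|-3|F|$. Every edge inside $J$ is improper, so $|J|\le\alpha(G)+|F|$. ∎

The template has at most $6n$ classes, and $d_u\le7k$ for each of them. Choose $b=O(k^2)$ such that $b\ge2k$ and
$$6\log_2\big(3(7kb+1)^k\big)\le\delta b.$$
Apply Lemma 15 with $D=7k$, which is possible for every $\Delta\ge7k(7kb)^k+k=k^{O(k)}$.

For a lower bound on $Z_{f;H^*}$, fix an optimal labelling. Give all vertices of each unstarred class the label of that class, and assign the other vertices arbitrarily. By Item 2 of Lemma 15, every such assignment satisfies $H^*$. So $Z_{f;H^*}\ge2^{Lb\cdot\mathrm{OPT}}$.

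For an upper bound, Item 1 gives $Z_{f;H^*}\le(Z_{f;H_1})^L$. Given a satisfying assignment of $H_1$, label a class by $*$ if it has at least $k$ vertices of each spin. Otherwise label it by its majority spin, which occurs at least $k$ times. This labelling is feasible, since $H_1$ contains all $k$-sets of each type. Given its label, an unstarred class has at most $(7kb+1)^k$ assignments. Therefore
$$Z_{f;H_1}\le2^{b\cdot\mathrm{OPT}}\big(3(7kb+1)^k\big)^{6n}\le2^{b\cdot\mathrm{OPT}+\delta bn}.$$

Combining the two bounds,
$$\mathrm{OPT}\le\frac{\log_2Z_{f;H^*}}{Lb}\le\mathrm{OPT}+\delta n.$$
By Lemma 16, an estimate of $Z_{f;H^*}$ within a factor $2^{\delta Lbn}$ determines $\alpha(G)$ within $\delta n$. For fixed $f$ and $\Delta$, the number of vertices of $H^*$ is a constant multiple of $n$. Theorem 12 now completes the proof of Theorem 5. ∎
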